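\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sg}{\mathsf{s}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Commuting symmetrized shuffling operators]{Commuting pairs of symmetrized shuffling operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
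For each partition $\lambda$ of $n$, Reiner, Saliola and Welker defined a symmetrized shuffling operator $\nu_\lambda$ on the group algebra of $\symm_n$. They found two commuting families, $\{\nu_{(k,1^{n-k})}\}$ and $\{\nu_{(2^k,1^{n-2k})}\}$, and conjectured that these account for every nontrivial commuting pair. We prove this for all $n$, in a stronger form: in any other nontrivial pair, the operator with the lexicographically larger index does not even preserve the kernel of the other one.

They also conjectured that every $\nu_\lambda$ outside the two families has an irrational eigenvalue. We prove this when $n-\lambda_1$ is bounded and $n$ is large, and for almost all $\lambda$ when $\lambda_1$ is bounded. The general case remains open.

The proofs follow two cards through the shuffle, which turns $\nu_\lambda$ into an operator on piecewise polynomial functions on a square.
\end{abstract}

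\maketitle

\section{Introduction}

This paper decides which pairs commute in a family of combinatorial matrices introduced by Reiner, Saliola and Welker \cite{RSW}. We first recall the matrices and what is known about them.

\subsection{The two families of matrices}

Write the elements of $\symm_n$ as words, that is, as linear orders on $[n]=\{1,\ldots,n\}$. For $\lambda\vdash n$, let $\OOO_\lambda$ be the set of set partitions of $[n]$ with block sizes $\lambda_1\geq\lambda_2\geq\cdots$. The matrix $\nu_\lambda$ has rows and columns indexed by $\symm_n$. Its $(u,v)$-entry counts the $X\in\OOO_\lambda$ such that $u$ and $v$ order every block of $X$ in the same way. It is symmetric and positive semidefinite. The matrices $\nu_{(n)}$ and $\nu_{(1^n)}$ are the identity and the all-ones matrix, and they commute with every $\nu_\lambda$.

Call $\lambda$ a \emph{hook} if $\lambda_2\leq 1$, and \emph{dyadic} if $\lambda_1\leq 2$. The hook $(n-1,1)$ gives the random-to-random shuffle. The operators indexed by hooks commute with each other \cite[Theorem 1.1]{RSW}. Those indexed by dyadic partitions also commute with each other, and have integer spectrum \cite[Theorem 1.6]{RSW}.

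Later work has concentrated on these two families. Dieker and Saliola \cite{DS} found the spectrum of $\nu_{(n-1,1)}$, and Lafreni\`ere \cite{Laf} proved that every hook has integer spectrum. These results were extended to the Hecke algebra by Axelrod-Freed, Brauner, Chiang, Commins and Lang \cite{ABCCL} and by Brauner, Commins, Grinberg and Saliola \cite{BCGS}, who return to the dyadic family in \cite{BCGS2}. For the remaining partitions there is the following conjecture, checked in \cite{RSW} for $n\leq 6$.

\begin{Conjecture}[{\cite[Conjecture 1.7]{RSW}}]\label{conj}
Let $\lambda\neq\mu$ be partitions of $n$ other than $(n)$ and $(1^n)$.
\begin{enumerate}
\item[(a)] If $\nu_\lambda$ and $\nu_\mu$ commute, then $\lambda,\mu$ are both hooks or both dyadic.
\item[(b)] If $\nu_\lambda$ has integer spectrum, then $\lambda$ is a hook or is dyadic.
\end{enumerate}
\end{Conjecture}

\subsection{The commuting pairs}

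Part (a) is recorded as unproved in \cite[\S2.1]{BCGS}. Our main result proves it and strengthens it.

\begin{Theorem}\label{thm:main}
Let $(1^n)<\lambda<\mu<(n)$ be partitions of $n$ in lexicographic order. The following are equivalent.
\begin{enumerate}
\item[(i)] The operators $\nu_\lambda$ and $\nu_\mu$ commute.
\item[(ii)] The operator $\nu_\mu$ preserves $\ker\nu_\lambda$.
\item[(iii)] The partitions $\lambda,\mu$ are both hooks or both dyadic.
\end{enumerate}
\end{Theorem}

\subsection{Irrational eigenvalues}

Since $\nu_\lambda$ is an integer matrix, each of its eigenvalues is an integer or irrational. We do not prove Conjecture~\ref{conj}(b) in full. We treat two ranges, one next to each of the two families.

\begin{Theorem}\label{thm:long}
Let $\sigma\vdash h$ have $\sigma_1\geq2$. Then $\nu_{(n-h,\sigma)}$ has an irrational eigenvalue for all sufficiently large $n$.
\end{Theorem}

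\begin{Theorem}\label{thm:short}
Fix $a\geq3$ and $\epsilon>0$. Uniformly over all partitions $\rho$ with largest part $a$ and no part smaller than $3$, there are only $O_{a,\epsilon}(n^{1/2+\epsilon})$ values of $k$ for which $\nu_{(\rho,2^k,1^{n-|\rho|-2k})}$ has integer spectrum.

In particular, among the partitions $\lambda\vdash n$ with $\lambda_1=a$, the proportion for which $\nu_\lambda$ has integer spectrum is $O_{a,\epsilon}(n^{-1/2+\epsilon})$.
\end{Theorem}

\subsection{Outline of the paper}

In \S\ref{sec:model} we describe the action of $\nu_\lambda$ on functions of the positions of two cards. As is common in the study of permutation patterns \cite{JNZ}, we generate a permutation from independent uniform variables. The resulting model is built from the Bernstein--Durrmeyer operators \cite{Der}. Its one-card version corresponds to the discrete Chebyshev eigenvectors of Uyemura-Reyes \cite[\S5.2.1]{UR}.

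In \S\ref{sec:commute} we prove Theorem~\ref{thm:main}. Two cards suffice when $\lambda_1\neq\mu_1$. When $\lambda_1=\mu_1$ we reduce to two cards by using a product of Lie elements.

In \S\ref{sec:long} we prove Theorem~\ref{thm:long} by finding a very small nonzero integer combination of eigenvalues. In \S\ref{sec:short} we deduce Theorem~\ref{thm:short} from another failure of commutativity and a count of lattice points on a curve.

\section{A polynomial model for the operators}\label{sec:model}

\subsection{Functions on a cube}

All inner products are those of real $L^2$-spaces on unit cubes. Identify a word $w\in\symm_n$ with the indicator function of the chamber $x_{w_1}<\cdots<x_{w_n}$ of $[0,1]^n$. For $B\subseteq[n]$, let $R_B$ be the space of functions that depend only on the relative order of $(x_i)_{i\in B}$. Thus $R_{[n]}=\RR\symm_n$. For a set partition $X$, put $R_X=\bigotimes_{B\in X}R_B$. Let $\Pi_B$ and $\Pi_X$ be the orthogonal projections onto $R_B$ and $R_X$; they are conditional expectations.

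The projection $\Pi_X$ replaces a word by the average of the words that order each block of $X$ in the same way. Hence, on $R_{[n]}$,
\begin{equation}\label{eq:nu}
\nu_\lambda=\frac{n!}{\prod_i\lambda_i!}\sum_{X\in\OOO_\lambda}\Pi_X,
\qquad
\im\nu_\lambda=(\ker\nu_\lambda)^\perp=\sum_{X\in\OOO_\lambda}R_X .
\end{equation}

\subsection{Following two cards}

Write $(x,y)=(x_1,x_2)$, and let $E$ be the operator that integrates out all other variables. Let $R^\circ_{[k]}$ consist of the functions in $R_{[k]}$ that are symmetric in $x_3,\ldots,x_k$.

Let $\PPP_d$ be the space of functions on $[0,1]^2$ that are polynomials of degree at most $d$ on each of the triangles $y<x$ and $x<y$, with $\PPP_{-1}=0$. Let $Q_d$ be the orthogonal projection onto $\PPP_d\cap\PPP_{d-1}^\perp$. Let $P_r$ be the Legendre polynomial of degree $r$ on $[0,1]$, with $P_r(1)=1$ and $\|P_r\|^2=1/(2r+1)$. Put
$$
P_{r,s}=P_r(x)P_s(y),\qquad
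t_d(k)=\prod_{i=1}^d\frac{k-1-i}{k+i},\qquad
u_r(k)=k\prod_{i=1}^r\frac{k-i}{k+i}.
$$
Note that $u_r(k)>0$ for $r<k$, and $u_r(k)=0$ for $r\geq k$.

The next lemma is the known diagonalization of the Bernstein--Durrmeyer operators \cite{Der}. We include the short proof.

\begin{Lemma}\label{lem:BD}
\begin{enumerate}
\item[(i)] For $k\geq2$ one has $ER_{[k]}=\PPP_{k-2}$, and $E:R^\circ_{[k]}\to\PPP_{k-2}$ is an isomorphism.
\item[(ii)] For $k\geq2$, the operator $T_k:=E\Pi_{[k]}$ on $L^2([0,1]^2)$ equals $\sum_d t_d(k)Q_d$.
\item[(iii)] For $k\geq1$, integrating $x_2,\ldots,x_k$ out of $\Pi_{[k]}P_r(x_1)$ gives $k^{-1}u_r(k)P_r(x_1)$. In particular, $\Pi_{[k]}P_r(x_1)\neq0$ if and only if $r<k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $m\in\{1,2\}$. The points $x_1,\ldots,x_m$ cut $[0,1]$ into gaps of lengths $g_0,\ldots,g_m$. A word on $[k]$ prescribes the order of these points and the number $n_i$ of other points in gap $i$. Integrating the other points out of this word gives $\prod_i g_i^{n_i}/n_i!$, supported on one chamber of $[0,1]^m$. These products, with $\sum_i n_i=k-m$, form a basis of the polynomials of degree at most $k-m$ on that chamber. Two words give the same function exactly when they differ by a permutation of $m+1,\ldots,k$. This proves (i).

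Now take a monomial $g^\beta$ of degree $d$, supported on one chamber. By Dirichlet's integral, the value of $\Pi_{[k]}g^\beta$ on a word compatible with that chamber is
$$
\frac{\prod_i(n_i+1)(n_i+2)\cdots(n_i+\beta_i)}{(k+1)(k+2)\cdots(k+d)} .
$$
Given $x_1,\ldots,x_m$, the vector $(n_i)$ is multinomial. So the numerator has conditional expectation $(k-m)(k-m-1)\cdots(k-m-d+1)g^\beta$ plus terms of lower degree. The operators in (ii) and (iii) therefore preserve the degree filtration and act on its factors by the stated scalars. As they are self-adjoint, the formulas follow. The last claim follows from $\|\Pi_{[k]}P_r\|^2=\ip{P_r}{\Pi_{[k]}P_r}$.
\end{proof}

For $\lambda\vdash n$ and $0\leq d\leq n-2$, put
\begin{equation}\label{eq:coeffs}
\alpha_d=\sum_i\lambda_i(\lambda_i-1)\frac{t_d(\lambda_i)}{t_d(n)},\qquad
c_{r,s}=\sum_{i\neq j}u_r(\lambda_i)u_s(\lambda_j),\qquad
Z_\lambda=\frac{(n-2)!\,|\OOO_\lambda|}{\prod_i\lambda_i!}.
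\end{equation}
Define the finite rank operator $C_\lambda$ on $L^2([0,1]^2)$ by $C_\lambda P_{r,s}=c_{r,s}P_{r,s}$. Its values are polynomials on the whole square. Since $\nu_\lambda$ commutes with permutations of the variables, it preserves $R^\circ_{[n]}$.

\begin{Proposition}\label{prop:model}
Let $\lambda\neq(n),(1^n)$. The isomorphism $E:R^\circ_{[n]}\to\PPP_{n-2}$ carries $\nu_\lambda$ to $Z_\lambda N_\lambda$, where
$$
N_\lambda=\sum_d\alpha_dQ_d+C_\lambda T_n^{-1}.
$$
This operator is self-adjoint for the inner product $\ip{F}{T_n^{-1}G}$. Furthermore, $E$ carries $R^\circ_{[n]}\cap\im\nu_\lambda$ onto
\begin{equation}\label{eq:image}
\im N_\lambda=\PPP_{\lambda_1-2}+\operatorname{span}\{x^ry^s,\ x^sy^r: r<\lambda_1,\ s<\lambda_2\}.
\end{equation}
\end{Proposition}

\begin{proof}
The inverse of $E$ is $\Pi_{[n]}T_n^{-1}$, so the inner product of $R^\circ_{[n]}$ becomes the stated one. Since $\Pi_X\Pi_{[n]}=\Pi_X$, it remains to average $E\Pi_XT_n^{-1}$ over $X\in\OOO_\lambda$.

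Choose the blocks of $X$ uniformly at random, the $i$th having size $\lambda_i$. With probability $\lambda_i(\lambda_i-1)/(n(n-1))$, both $1$ and $2$ lie in block $i$, and then $E\Pi_X=T_{\lambda_i}$. With probability $\lambda_i\lambda_j/(n(n-1))$ they lie in blocks $i\neq j$ respectively. Then $E\Pi_X$ multiplies $P_{r,s}$ by $u_r(\lambda_i)u_s(\lambda_j)/(\lambda_i\lambda_j)$. This gives the formula for $N_\lambda$.

Symmetrizing in $x_3,\ldots,x_n$ commutes with $\nu_\lambda$ and does not change the value of $E$. Hence
$$
\im N_\lambda=E(R^\circ_{[n]}\cap\im\nu_\lambda)=\sum_{X\in\OOO_\lambda}ER_X .
$$
By the proof of Lemma~\ref{lem:BD}, the space $ER_X$ is $\PPP_{\lambda_i-2}$ in the first case above. In the second it is spanned by the $x^ry^s$ with $r<\lambda_i$ and $s<\lambda_j$.
\end{proof}

\subsection{The jump across the diagonal}

For $F\in\PPP_d$, define the \emph{jump} $J(F)$ to be the polynomial giving $F$ on $y<x$ minus the polynomial giving $F$ on $x<y$. We compute jumps by means of the classical differential equation for orthogonal polynomials on a triangle (see \cite{DX}). Put
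$$
L=\sum_d d(d+2)Q_d,\qquad \Gamma=\min(x,y)-xy .
$$

\begin{Lemma}\label{lem:L}
For $F\in\PPP_d$, with derivatives taken inside each triangle, one has
\begin{align*}
-LF&=(x(1-x)F_x)_x+(y(1-y)F_y)_y+(\Gamma F_y)_x+(\Gamma F_x)_y,\\
\ip{F}{LF}&=\iint \bigl(x(1-x)F_x^2+y(1-y)F_y^2+2\Gamma F_xF_y\bigr).
\end{align*}
\end{Lemma}

\begin{proof}
On $y<x$ the last integrand equals
$$
(x-y)(1-x)F_x^2+y(x-y)F_y^2+y(1-x)(F_x+F_y)^2 .
$$
Each coefficient vanishes on the two sides not parallel to the direction of differentiation, so integration by parts leaves no boundary terms. The other triangle is symmetric. The differential operator proposed for $L$ is therefore self-adjoint, with the stated quadratic form. It preserves each $\PPP_d$, and acts on $\PPP_d/\PPP_{d-1}$ as $(x\partial_x+y\partial_y+2)(x\partial_x+y\partial_y)=d(d+2)$. Hence it is $L$.
\end{proof}

\begin{Lemma}\label{lem:jump}
Let $F$ be a polynomial of degree $d$ with leading form $G$, where $1\leq d<\lambda_1<n$. The homogeneous component of degree $d-1$ of $J(N_\lambda F)$ is a nonzero multiple of
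$$
2(x-y)G_{xy}+G_y-G_x .
$$
\end{Lemma}

\begin{proof}
The functions $F$ and $C_\lambda T_n^{-1}F$ have no jump. Modulo $\PPP_{d-2}$,
$$
\sum_i\alpha_iQ_iF\equiv\alpha_dF+\frac{\alpha_d-\alpha_{d-1}}{2d+1}\bigl(L-d(d+2)\bigr)F .
$$
Since $J(\Gamma)=y-x$, Lemma~\ref{lem:L} gives $J(LF)=2(x-y)F_{xy}+F_y-F_x$.

It remains to see that $\alpha_d<\alpha_{d-1}$. A part $k\leq d$ of $\lambda$ contributes to neither number. A part $k>d$ contributes positively to $\alpha_{d-1}$, and its contribution to $\alpha_d$ is obtained on multiplying by
$$
\frac{(k-1-d)(n+d)}{(k+d)(n-1-d)}<1 .
$$
There is at least one such part.
\end{proof}

We also need one nonvanishing integral.

\begin{Lemma}\label{lem:integral}
Let $r\geq s\geq1$. Put $d=r-s-1$ if $r>s$, and $d=1$ if $r=s$. Then $f=x^d\,\mathbf 1_{y<x}\in\PPP_d$ satisfies $\ip{f}{P_{r,s}}\neq0$.
\end{Lemma}

\begin{proof}
Let $g(x)=\int_0^xP_s$, so that $\ip{f}{P_{r,s}}=\int_0^1x^dgP_r$. If $r>s$, then $x^dg$ has degree exactly $r$, and the integral is nonzero. If $r=s$, then $g(1)=0$ gives $\int_0^1xgg'=-\frac12\int_0^1g^2\neq0$.
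\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:commute}

The implication (iii)$\Rightarrow$(i) is \cite[Theorems 1.1 and 1.6]{RSW}, and (i)$\Rightarrow$(ii) is clear. Assume that (iii) fails. We show that (ii) fails.

By self-adjointness, (ii) says that $\nu_\mu$ preserves $\im\nu_\lambda$. By Proposition~\ref{prop:model}, this implies that $N_\mu$ preserves $\im N_\lambda$. Put $a=\lambda_1$, so that $2\leq a\leq\mu_1<n$. If $\mu_1>a$ we use that $\lambda,\mu$ are not both hooks, and if $\mu_1=a$ we use that they are not both dyadic. At least one of the following cases occurs.

\medskip\noindent
{\sf Case 1:} $\mu_1>a$ and $\mu_2\geq2$.

Lemma~\ref{lem:integral} gives $f\in\PPP_{a-2}$ with $\ip{f}{P_{a,1}}\neq0$. Then $F=T_nf$ lies in $\PPP_{a-2}\subseteq\im N_\lambda$, and
$$
N_\mu F\equiv C_\mu f \pmod{\PPP_{a-2}} .
$$
The eigenvalue of $C_\mu$ on $P_{a,1}$ is at least $u_a(\mu_1)u_1(\mu_2)>0$. So $P_{a,1}$ occurs in the Legendre expansion of the polynomial $C_\mu f$, which therefore has degree at least $a$ in $x$. By \eqref{eq:image}, every element of $\im N_\lambda$ has degree less than $a$ in $x$ on each triangle. Hence $N_\mu F\notin\im N_\lambda$.

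\medskip\noindent
{\sf Case 2:} $\mu_1>a$ and $\lambda_2\geq2$.

The polynomial $F=x^{a-1}y$ lies in $\im N_\lambda$. By Lemma~\ref{lem:jump} applied to $\mu$, the component of degree $a-1$ of $J(N_\mu F)$ is a nonzero multiple of
$$
(2a-1)x^{a-1}-3(a-1)x^{a-2}y .
$$
By \eqref{eq:image}, jumps of elements of $\im N_\lambda$ have degree at most $a-2$. Hence $N_\mu F\notin\im N_\lambda$.

\medskip\noindent
{\sf Case 3:} $\mu_1=a\geq3$.

Let $j\geq2$ be the first index with $\mu_j\neq\lambda_j$, and put $b=\mu_j$. Then $a\geq b>\lambda_j\geq1$. We construct $z\in\ker\nu_\lambda$ and $g\in\im\nu_\lambda$ with $\ip{\nu_\mu z}{g}\neq0$.

Choose disjoint sets $B_1,\ldots,B_j\subseteq[n]$ with $|B_i|=\mu_i$, and elements $m_i\in B_i$. Do so in such a way that $U:=B_1\cup B_j=[a+b]$, $m_1=1$ and $m_j=2$. Put
$$
\ell_i=\Pi_{B_i}P_{\mu_i-1}(x_{m_i}),
$$
which is nonzero by Lemma~\ref{lem:BD}(iii). If $Y$ is a set partition of $B_i$ with at least two blocks, and $B$ is its block containing $m_i$, the same lemma gives
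\begin{equation}\label{eq:lie}
\Pi_Y\ell_i=\Pi_BP_{\mu_i-1}(x_{m_i})=0 .
\end{equation}
This is Ree's criterion \cite{Ree} for $\ell_i$ to be a Lie element, although we use only \eqref{eq:lie} itself.

Regard $\ell_i$ as a linear combination of words on $B_i$. Let $o$ be the sum of all linear orders of the remaining letters, or the empty word if there are none. Writing $\bullet$ for concatenation, put
$$
z=\ell_1\bullet\cdots\bullet\ell_j\bullet o\ \in R_{[n]} .
$$
Up to a positive scalar, $\Pi_X$ sends a word to the tensor product of its restrictions to the blocks of $X$. Restriction commutes with concatenation. So \eqref{eq:lie} shows that $\Pi_Xz=0$ unless each $B_i$ lies within a block of $X$. In that event, at most $j$ blocks of $X$ cover $B_1\cup\cdots\cup B_j$, a set of $\mu_1+\cdots+\mu_j$ letters.

For $X\in\OOO_\lambda$ this cannot happen, because $\lambda_1+\cdots+\lambda_j<\mu_1+\cdots+\mu_j$. Thus $z\in\ker\nu_\lambda$. For $X\in\OOO_\mu$ it happens only if $B_1,\ldots,B_j$ are themselves blocks of $X$. For each such $X$, the factor $o$ contributes a positive constant. Therefore $\nu_\mu z$ is a positive multiple of the \emph{pointwise} product $\ell_1\ell_2\cdots\ell_j$.

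Since $a\geq3$, Lemma~\ref{lem:integral} gives $f\in\PPP_{a-2}$ with $\ip{f}{P_{a-1,b-1}}\neq0$. The function $\Pi_Uf\in R^\circ_U$ has $E\Pi_Uf=T_{a+b}f\in\PPP_{a-2}$. By Proposition~\ref{prop:model} for the partition $(a,1^b)$, it lies in the sum of the spaces $R_S$ with $S\subseteq U$ and $|S|=a$. The disjoint sets $S,B_2,\ldots,B_{j-1}$ have sizes $\lambda_1,\ldots,\lambda_{j-1}$, so they are blocks of some $X\in\OOO_\lambda$. By \eqref{eq:nu},
$$
g:=(\Pi_Uf)\,\ell_2\cdots\ell_{j-1}\ \in\im\nu_\lambda .
$$
Finally, $\ip{\ell_1\ell_j}{\Pi_Uf}=\ip{E(\ell_1\ell_j)}{f}$, so Lemma~\ref{lem:BD}(iii) gives
$$
\ip{\ell_1\cdots\ell_j}{g}
=\frac{u_{a-1}(a)\,u_{b-1}(b)}{ab}\,\ip{P_{a-1,b-1}}{f}\prod_{i=2}^{j-1}\|\ell_i\|^2\neq0 .
$$
Hence $\nu_\mu z\notin\ker\nu_\lambda$. \qed

\section{The family $\nu_{(n-h,\sigma)}$}\label{sec:long}

In this section we prove Theorem~\ref{thm:long}. Fix $\sigma\vdash h$ with $b:=\sigma_1\geq2$, and put $a=n-h$ and $\lambda=(a,\sigma)$. We will find a sequence of eigenvalues that follows a smooth, non-polynomial function of its index very closely. Its high differences are then small but nonzero. This use of differences goes back to D\"orge's proof of Hilbert's irreducibility theorem \cite{Dor}.

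\subsection{Some matrix entries}

For $0\leq s<b\leq r$, let $e_{r,s}$ be $P_{r,s}+P_{s,r}$ divided by its norm.

\begin{Lemma}\label{lem:band}
One has $Q_de_{r,s}=0$ unless $|d-r|\leq b$. For fixed integers $i,i',j$ and fixed $s,s'<b$, the number $\ip{e_{r+i,s}}{Q_{r+j}e_{r+i',s'}}$ is given for large $r$ by a convergent power series in $1/r$.
\end{Lemma}

\begin{proof}
If $F\in\PPP_d$, then $\int_0^1F(x,y)P_s(y)\,dy$ is a polynomial in $x$ of degree at most $d+b$, and likewise with $x,y$ exchanged. So $e_{r,s}\perp\PPP_d$ for $d<r-b$. Also $e_{r,s}\in\PPP_{r+b}$, and the first claim follows.

For the second, put $d=r+j$. As $Q_d$ commutes with exchanging $x$ and $y$, the number is a constant times
$$
\sqrt{(2r+2i+1)(2r+2i'+1)}\;\ip{P_{r+i,s}}{Q_d(P_{r+i',s'}+P_{s',r+i'})} .
$$
It is bounded by $1$, so it suffices to show that the last inner product is a rational function of $r$. The symmetry $(x,y)\mapsto(1-x,1-y)$ shows that the two triangles contribute equally, up to a sign independent of $r$.

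On $y<x$, the image of $Q_d$ has the standard orthogonal basis (see \cite{DX})
$$
G_{d,l}=x^lP_l(y/x)\sum_{m=0}^{d-l}\frac{(-1)^m(2d+1-m)!}{m!\,(d-l-m)!\,(d+l+1-m)!}\,x^{d-l-m},\qquad 0\leq l\leq d .
$$
The sum is the Jacobi polynomial $P^{(0,2l+1)}_{d-l}(2x-1)$, and $\|G_{d,l}\|^{-2}=(2l+1)(2d+2)$. Since $P_{r+i,s}\perp G_{d,l}$ for $l>s$, only the indices $l<b$ contribute.

For fixed $l,m$, the displayed coefficient is $\binom{2r}{r}$ times a rational function of $r$. Integrating $G_{d,l}$ across the triangle against $P_s$ or $P_{s'}$ in one variable gives a polynomial of degree at most $d+b$ in the other. Its coefficients in degrees $r+O(1)$ have this same form. On the other hand, for fixed $m\geq0$,
$$
\int_0^1x^{r+m}P_r(x)\,dx=\frac{(r+m)!^2}{m!\,(2r+m+1)!}
$$
is $\binom{2r}{r}^{-1}$ times a rational function of $r$. So all the inner products with $G_{d,l}$ that we need are rational in $r$.
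\end{proof}

\begin{Lemma}\label{lem:V}
Write $\ip{e_{r,1}}{Le_{r',1}}=r(r+1)\delta_{r,r'}+V_{r,r'}$. Then $V_{r,r'}=0$ unless $r-r'\in\{0,\pm2\}$, and
$$
V_{r,r}=\frac{15}{4}+\frac{81}{4(2r-1)(2r+3)},\qquad V_{r,r\pm2}=\frac98+O(r^{-2}).
$$
\end{Lemma}

\begin{proof}
Let $f$ be a linear combination of the $P_r$ with $r\geq2$. Put $q=\sqrt3P_1$ and $g=\int_0^xf$. We evaluate the quadratic form of Lemma~\ref{lem:L} at $F=(f(x)q(y)+q(x)f(y))/\sqrt2$. By Legendre's equation, its first two terms are diagonal in the $e_{r,1}$, with entries $r(r+1)+2$.

For the third term use
$$
\iint\Gamma\,\phi'(x)\psi'(y)=\int\phi\psi-\int\phi\int\psi .
$$
Both $fq$ and $g$ have mean zero, and $q'=2\sqrt3$. So the third term is
$$
\tfrac12\bigl(\|fq\|^2-\|f\|^2\bigr)+\|fq-2\sqrt3\,g\|^2+12\|g\|^2 .
$$
Integration by parts gives $\ip{fq}{g}=-\sqrt3\|g\|^2$. Hence $V$ is the matrix, in the orthonormal Legendre basis, of the form
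$$
\tfrac32\|f\|^2+\tfrac92\|P_1f\|^2+36\|g\|^2 .
$$
The entries now follow from
\[
P_1P_r=\frac{(r+1)P_{r+1}+rP_{r-1}}{2r+1},\qquad \int_0^xP_r=\frac{P_{r+1}-P_{r-1}}{2(2r+1)} .\qedhere
\]
\end{proof}

\subsection{Approximate eigenvalues}

Put $p_s=\sum_iu_s(\sigma_i)$, so that
$$
h=p_0>p_1>\cdots>p_{b-1}>p_b=0 .
$$
Define the positive constants
$$
\kappa=h-p_1,\qquad c=\frac{81\kappa}{16}+\frac{81\kappa^2}{128h}.
$$

\begin{Proposition}\label{prop:quasi}
For each integer $M\geq1$ there is a real analytic function $\Phi$, defined near $(0,0)$, with the following property. Whenever $r,n$ are positive integers with $1/r$ and $r^8/n$ sufficiently small, $N_\lambda$ has an eigenvalue within $O_{\sigma,M}(nr^{-M})$ of
$$
\theta_n(r)=a(a-1)+ap_1-hr(r+1)-\frac{15\kappa}{4}-\frac{c}{r^2}+\frac1{r^3}\,\Phi\Bigl(\frac1r,\frac{r^8}{n}\Bigr).
$$
\end{Proposition}

\begin{proof}
Put $\zeta=1/r$ and $\eta=r^8/n$. Let
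$$
\theta=a(a-1)+ap_1-hr(r+1)+\xi,
$$
where $\xi$ is an unknown near $\xi_0=-15\kappa/4$. In Steps 1--3, the symbol $O(\phi)$ means $\phi$ times a function of $(\zeta,\eta,\xi)$ that is analytic near $(0,0,\xi_0)$.

\medskip\noindent{\sf Step 1:} The equations.

For unknowns $v_{i,s}$ with $|i|\leq2b(M+1)$ and $0\leq s<b$, put
$$
v=\sum_{i,s}v_{i,s}\,e_{r+i,s},\qquad F=\sum_d\frac{Q_dv}{\theta-\alpha_d}.
$$
Then $(\theta-N_\lambda)F=v-C_\lambda T_n^{-1}F$. The function $T_n^{-1}F$ is symmetric in $x,y$ and orthogonal to $\PPP_{2b}$. For $m\geq b$, \eqref{eq:coeffs} gives $c_{m,s}=u_m(a)p_s$, which vanishes for $s\geq b$. Hence $(\theta-N_\lambda)F$ is a linear combination of the $e_{m,s}$. For $m=r+i$, the coefficient of $e_{m,s}$ is $\sum_{i',s'}S_{(i,s),(i',s')}v_{i',s'}$, where
$$
S_{(i,s),(i',s')}=\sum_d\Bigl(1-\frac{p_s}{p_1}\omega_{m,d}\Bigr)\ip{e_{m,s}}{Q_de_{r+i',s'}},
\qquad
\omega_{m,d}=\frac{p_1u_m(a)}{t_d(n)(\theta-\alpha_d)} .
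$$
By Lemma~\ref{lem:band}, this entry is zero if $|i-i'|>2b$, and only bounded values of $m-r$ and $d-r$ occur.

\medskip\noindent{\sf Step 2:} Expanding the entries.

Only the part $a$ contributes to $\alpha_d$ for these $d$. The definitions give
\begin{align*}
\alpha_d&=a(a-1)\prod_{k=a+1}^n\Bigl(1-\frac{d(d+2)}{k(k-2)}\Bigr)=a(a-1)-hd(d+2)+O(r^2/n),\\
\frac{u_m(a)}{t_d(n)}&=\alpha_d\,\frac{(a-2-d)!\,(a+d)!}{(a-1-m)!\,(a+m)!}=a+d(d+2)-m(m+1)+O(r^2/n).
\end{align*}
Here the quotient of factorials is a fixed product of factors $(a\pm r+\text{constant})^{\pm1}$, which we have expanded in $1/n$ and $r/n$. Since $r^2/n=\zeta^6\eta$, it follows that
\begin{equation}\label{eq:omega}
ap_1(1-\omega_{m,d})=\xi+hi(2r+i+1)+\kappa\bigl(d(d+2)-m(m+1)\bigr)+O(\zeta^6).
\end{equation}
In particular, this quantity is $O(\zeta^{-1})$, and $1-\omega_{m,d}=O(\zeta^7)$.

Multiply the rows of $S$ with $s=1$ by $ap_1$. For $s\neq1$, multiply the rows by $\zeta^{-4}$ and use $\zeta^{-4}v_{i,s}$ as the unknown. By \eqref{eq:omega} and Lemmas~\ref{lem:band} and~\ref{lem:V}, the resulting matrix is block diagonal up to $O(\zeta^3)$. The block for $s\neq1$ is the nonzero scalar $1-p_s/p_1$. The block for $s=1$ has entries
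\begin{equation}\label{eq:block}
\bigl(\xi+hi(2r+i+1)\bigr)\delta_{i,i'}+\kappa V_{r+i,r+i'} .
\end{equation}

\medskip\noindent{\sf Step 3:} Solving the equations with $|i|\leq2b(M+1)$.

Set $v_{0,1}=1$, and divide the rows $(i,1)$ with $i\neq0$ by $r$. Every row other than $(0,1)$ now has a nonzero constant plus $O(\zeta)$ on the diagonal, and $O(\zeta)$ elsewhere. These rows therefore determine the other unknowns as analytic functions of $(\zeta,\eta,\xi)$. Since the matrix is banded, the Neumann series gives
\begin{equation}\label{eq:decay}
v_{i,s}=O\bigl(\zeta^{\lceil|i|/(2b)\rceil}\bigr).
\end{equation}
Row $(0,1)$ becomes $\xi-\xi_0+O(\zeta)=0$. By the implicit function theorem, it has a real analytic solution $\xi(\zeta,\eta)=\xi_0+O(\zeta)$.

For this solution, \eqref{eq:block} gives $v_{\pm4,1}=O(\zeta^2)$, and then
$$
v_{2,1}=-\frac{9\kappa}{8h(4r+6)}+O(\zeta^3),\qquad
v_{-2,1}=\frac{9\kappa}{8h(4r-2)}+O(\zeta^3).
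$$
Substituting in row $(0,1)$ yields
$$
\xi=-\kappa V_{r,r}-\tfrac98\kappa\,(v_{2,1}+v_{-2,1})+O(\zeta^3)=\xi_0-c\zeta^2+O(\zeta^3).
$$
The last error term defines $\Phi$, so that $\theta=\theta_n(r)$.

\medskip\noindent{\sf Step 4:} The remaining rows.

The rows with $|i|>2b(M+1)$ involve only unknowns with $|i'|>2bM$. The entries of $S$ are bounded, so \eqref{eq:decay} gives $\|(\theta-N_\lambda)F\|=O(r^{-M})$. Also $\|v\|\geq1$ and $\theta-\alpha_d\sim p_1n$, so $\|F\|^{-1}=O(n)$. On the degrees $d=r+O(1)$ one has $\frac12\leq t_d(n)\leq1$. Both estimates therefore hold for the inner product in which $N_\lambda$ is self-adjoint, and the spectral theorem finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:long}}

Put $K=18h$, $M=K+12$ and $r_0=\lfloor n^{1/9}\rfloor$. For large $n$, Proposition~\ref{prop:quasi} gives eigenvalues
$$
\vartheta_i=\theta_n(r_0+i)+O(r_0^{-K-3}),\qquad 0\leq i\leq K,
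$$
of $N_\lambda$. The function $r^{-3}\Phi(1/r,r^8/n)$ is holomorphic and $O(r_0^{-3})$ on the complex disc $|r-r_0|\leq r_0/2$. By Cauchy's estimate, its $K$th derivative is $O(r_0^{-K-3})$ on $[r_0,r_0+K]$. The $K$th difference of $\theta_n$ at $r_0$ is a value of its $K$th derivative on this interval. As $K$ is even and $K\geq3$, we obtain
$$
\sum_{i=0}^K(-1)^i\binom Ki\vartheta_i=-c\,(K+1)!\,r_0^{-K-2}+O(r_0^{-K-3}),
$$
which is nonzero for large $n$.

Both $|\OOO_\lambda|$ and $n!/\prod_i\lambda_i!$ are at most $n^h$, so $Z_\lambda\leq n^{2h}=O(r_0^K)$. Multiplying the last display by $Z_\lambda$ gives an integer combination of eigenvalues of $\nu_\lambda$ that is nonzero and $O(r_0^{-2})$. For large $n$ these eigenvalues cannot all be integers. \qed

\section{The family $\nu_{(\rho,2^k,1^{n-|\rho|-2k})}$}\label{sec:short}

In this section we prove Theorem~\ref{thm:short}. We may assume that $n\geq2a$ and $n\geq|\rho|+2$, since otherwise there are only $O_a(1)$ values of $k$. Let
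$$
\AAA=\{F\in\PPP_{2a-2}:F(y,x)=-F(x,y)\}.
$$
For $\lambda=(\rho,2^k,1^{n-|\rho|-2k})$, the operator $N_\lambda$ preserves $\AAA$. Let $N_k$ be its restriction.

\subsection{A noncommuting pencil}

\begin{Proposition}\label{prop:pencil}
One has $N_k=N_0+kD$ for an operator $D$ that does not commute with $N_0$.
\end{Proposition}

\begin{proof}
Put
$$
\sg=\operatorname{sgn}(x-y),\qquad w=P_{1,0}-P_{0,1},\qquad v=P_{2,1}-P_{1,2}.
$$
By \eqref{eq:coeffs}, increasing $k$ by one adds $2$ to $\alpha_0$, adds $\frac23(n-2)$ to $c_{1,0}$, and adds $\frac23\sum_iu_r(\rho_i)$ to $c_{r,1}$ for $r\geq2$. The other $\alpha_d$, and the other $c_{r,s}$ with $r>s$, do not change. So $N_k=N_0+kD$, where $DT_n$ is a positive combination of the orthogonal projections onto $\sg$, onto $w$, and onto $P_{r,1}-P_{1,r}$ for $2\leq r<a$. These functions span $\im D$. In particular, $v\in\im D$, and every element of $\im D$ has constant jump.

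\medskip\noindent{\sf Case 1:} $a\geq4$.

The leading form of $v$ is $12xy(x-y)$. By Lemma~\ref{lem:jump}, the quadratic part of $J(N_0v)$ is a nonzero multiple of $5x^2-12xy+5y^2$. So $N_0$ does not preserve $\im D$.

\medskip\noindent{\sf Case 2:} $\rho=(3^j)$.

Here $\alpha_d=0$ for $d\geq2$, and
\begin{align*}
\alpha_0&=6j+2k, & c_{1,0}&=\tfrac32j(n-3)+\tfrac23k(n-2),\\
\alpha_1&=\frac{3j(n+1)}{2(n-2)}, & c_{2,1}&=\tfrac3{10}j\bigl(\tfrac32(j-1)+\tfrac23k\bigr).
\end{align*}
All our operators preserve the space of antisymmetric functions that are odd under $(x,y)\mapsto(1-x,1-y)$. Those in $\PPP_1$ are spanned by $\sg,w$. Those that are polynomials of degree at most $2$ in each variable are spanned by $w,v$. Direct integration gives
$$
\|\sg\|^2=1,\qquad \ip{\sg}{w}=\|w\|^2=\tfrac23,\qquad \ip{\sg}{v}=\|v\|^2=\tfrac2{15},\qquad \ip{v}{w}=0 .
$$
Put $z=\sg-w$. It follows that
$$
Q_0z=\tfrac13\sg,\qquad Q_1z=\tfrac23\sg-w,\qquad (Q_0+Q_1)v=\tfrac25z,\qquad C_\lambda\sg=c_{1,0}w+c_{2,1}v .
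$$
Thus $T_n^{-1}z=\frac{n}{n-2}\sg-\frac{n+1}{n-2}w$, and
\begin{equation}\label{eq:beta}
N_kz=\beta_kz+\gamma_kv,\qquad
\beta_k=\frac{3j(n-1)}{n-2}+\frac{2k}3,\qquad
\gamma_k=\frac{n}{n-2}\,c_{2,1}.
\end{equation}
Also $J(z)=2$ and $J(N_kv)=\frac25J(N_kz)=\frac45\beta_k$. Therefore
$$
J(N_0N_1z-N_1N_0z)=\tfrac45(\gamma_1\beta_0-\gamma_0\beta_1).
$$
This is a positive multiple of $\beta_0-\frac32(j-1)>0$.
\end{proof}

\begin{Example}
Take $j=1$ and $k=0$ in \eqref{eq:beta}. Then $z$ is an eigenvector, and $\nu_{(3,1^{n-3})}$ has the eigenvalue $Z_\lambda\beta_0=n!\,(n-1)/12$. For $n=6,7,8$ this gives $300$, $2520$ and $23520$, as in the tables of \cite{RSW}.
\end{Example}

\subsection{Proof of Theorem~\ref{thm:short}}

We use two published results.
\begin{itemize}
\item (Motzkin--Taussky \cite{MT}) If $X,Y$ are Hermitian matrices and $\det(t-X-kY)$ is a product of linear polynomials in $k,t$, then $XY=YX$.
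\item (Bombieri--Pila \cite{BP}) An absolutely irreducible real plane curve of degree $d\geq2$ has $O_{d,\epsilon}(H^{1/d+\epsilon})$ integer points in a square of side $H\geq 1$, uniformly in its coefficients.
\end{itemize}

The operators $N_0$ and $D$ are self-adjoint for one inner product. By Proposition~\ref{prop:pencil} and the first result, $\det(t-N_0-kD)$ has an absolutely irreducible factor $\Psi(k,t)$ of total degree $d$, with $2\leq d\leq\dim\AAA$. Like the determinant, $\Psi$ has degree in $t$ equal to its total degree, and we take it monic in $t$. Each $k$ with integer spectrum gives a rational $t$ with $\Psi(k,t)=0$.

Use the basis of $\AAA$ given by the monomials on $y<x$. The $Q_i$ and the projections onto $P_{r,s}-P_{s,r}$, for $s<r<a$, have rational matrices that depend only on $a$. By \eqref{eq:coeffs}, there is a positive integer $\Delta\leq n^{O_a(1)}$ such that $\Delta N_0$ and $\Delta D$ are integer matrices with entries of size $n^{O_a(1)}$. So there is an integer $A=A(a)\geq2$ such that, for each of our points $(k,t)$, the number $\Delta t$ is an integer of absolute value at most $n^A$.

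If $\Psi\notin\QQ[k,t]$, these points also lie on a distinct Galois conjugate of $\Psi$. By B\'ezout's theorem there are at most $d^2$ of them. Otherwise we use a substitution of Schinzel and Zannier \cite{SZ}. The polynomial $\Psi(k,(y+k^A)/\Delta)$ is absolutely irreducible of degree $dA$. It vanishes at the integer points $(k,y)=(k,\Delta t-k^A)$, which lie in a square of side $4n^A$. By the second result their number is $O_{a,\epsilon}(n^{1/d+\epsilon})$, and the first assertion follows.

There are $O_a(n^{a-2})$ choices of $\rho$, while the number of partitions of $n$ with largest part $a$ has order $n^{a-1}$. This gives the second assertion. \qed

\medskip
Neither Theorem~\ref{thm:long} nor Theorem~\ref{thm:short} decides the following natural case of Conjecture~\ref{conj}(b).

\begin{Problem}
Fix a partition $\lambda$ that is neither a hook nor dyadic. Show that $\nu_{(\lambda,1^m)}$ has an irrational eigenvalue for all large $m$.
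\end{Problem}

\end{document}
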